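\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cZ{\mathcal{Z}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bS{\mathbb{S}}
\def\bQ{\mathbb{Q}}
\def\e{\varepsilon}
\def\nT{\widetilde{T}}
\def\sgn{\operatorname{sgn}}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Exact moment asymptotics for the\\ Hyperbolic Anderson Model\\
with rough noise in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this article, we determine the large time behaviour of the
moments of the one-dimensional wave equation with constant initial data and
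linear multiplicative Gaussian noise, white in time and fractional in space
with index $H\in(\frac14,\frac12]$. First, we show that for every real
$p\geq2$, the $p$-th absolute moment equals $\Lambda(p)e^{\gamma(p)t}$, up to
an exponentially small relative error. Secondly, we prove that $\Lambda$ and
$\gamma$ are real-analytic, that $\gamma''>0$, and that the solution is fully
intermittent. Finally, we find an exact equivalent for the probability of an
exponentially high peak, which is the same for both signs. All these facts
come from a spectral gap for the evolution of the Cauchy data, taken modulo
translations and scalar multiples.
\end{abstract}

\section{Introduction}

In this article, we study the Hyperbolic Anderson Model
\begin{equation}
\left\{\begin{array}{rcl}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x) & = & \displaystyle
\frac{\partial^2 u}{\partial x^2}(t,x)+\lambda u(t,x)\dot{X}(t,x),
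\quad t>0, \ x \in \bR, \\[2ex]
u(0,x) & = & \eta, \qquad \displaystyle \frac{\partial u}{\partial t}(0,x)=0,
\quad x\in\bR,
\end{array}\right. \label{HAM}
\end{equation}
for non-zero real numbers $\lambda$ and $\eta$. The noise is a centered
Gaussian process with
$$E[X(\varphi)X(\psi)]=\int_0^\infty\int_{\bR}\cF\varphi(t,\cdot)(\xi)\,
\overline{\cF\psi(t,\cdot)(\xi)}\,\mu(d\xi)dt,$$
where $\cF\varphi(\xi)=\int e^{-i\xi x}\varphi(x)dx$,
$\mu(d\xi)=c_H|\xi|^{1-2H}d\xi$ and $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. We
take $\frac14<H\leq\frac12$. Our main concern is the rough case $H<\frac12$,
but the proofs also cover space-time white noise.

\smallskip

The rough case was treated by Balan, Jolis and Quer-Sardanyons in \cite{BJQ}.
They showed that a square-integrable solution exists precisely when
$H>\frac14$. Its law at a point does not depend on $x$, and its {\em lower} and
{\em upper Lyapunov exponents} are
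$$\underline\gamma(p)=\liminf_{t\to\infty}\frac1t\log E|u(t,x)|^p,\qquad
\overline\gamma(p)=\limsup_{t\to\infty}\frac1t\log E|u(t,x)|^p.$$
The main theorem of \cite{BJQ} says that $u$ is {\em weakly intermittent}:
$\underline\gamma(2)>0$ and $\overline\gamma(p)<\infty$ for $p\geq2$. It leaves
open whether the two exponents agree, and whether $u$ is {\em fully
intermittent}, meaning that their common value, divided by $p$, is strictly
increasing.

\smallskip

We answer both questions and go beyond the logarithmic scale. Take
$\lambda=\eta=1$, to which the general case reduces by scaling. We prove that
there is $p_0<2$ such that, for every real $p>p_0$,
\begin{equation}
\label{intro}
E|u(t,x)|^p=\Lambda(p)\,e^{\gamma(p)t}\big(1+O(e^{-ct})\big),\qquad
t\to\infty,
\end{equation}
where $c=c(p)>0$. The functions $\Lambda$ and $\gamma$ are positive and
real-analytic, $\gamma''>0$, and $\gamma(p)/p$ is strictly increasing.
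Moreover, for either sign,
$$P\big(\pm u(t,x)>e^{\gamma'(p)t}\big)\sim
\frac{\Lambda(p)}{2p\sqrt{2\pi\gamma''(p)t}}\,
e^{-(p\gamma'(p)-\gamma(p))t}.$$
The full statement is Theorem \ref{thm:main}. It covers all the values of $H$
and $p$ considered in \cite{BJQ}. It does not cover $0<p\leq p_0$; see Remark
\ref{rmk:range}.

\smallskip

For wave equations with noise white in time, the earlier exact results known to
us concern the second moment. Chen and Dalang \cite{CD} computed it for
space-time white noise. Balan and Song \cite{BS} identified $\overline\gamma(2)$
for a class of noises which includes ours; together with \cite{BJQ}, this is
the closest earlier work. For higher moments, upper and lower bounds of the same
order in $p$ were obtained in \cite{DM,HW,CGS} for non-negative covariances.
For rough noise, the lower bounds of \cite{SSX,GSS} are derived from the second
moment. Exact logarithmic asymptotics for all $p\geq2$ are known when the noise
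does not depend on time \cite{BCC,WXZ} or is fractional in time \cite{BCW}. In
these models the growth is super-exponential, and hypercontractivity gives a
sharp reduction to $p=2$. They do not include noise which is white in time.

\smallskip

Our method comes from the theory of linear stochastic differential equations
\cite{Arnold} and of products of random matrices \cite{GL}. There, a formula
like \eqref{intro} follows from a spectral gap for an operator acting on
homogeneous functions, and precise tail estimates follow by Fourier inversion
\cite{BM,XGL}. That theory uses the compactness of projective space. Projective
processes of parabolic equations on a torus were studied in \cite{HR}. For
\eqref{HAM}, the free evolution does not smooth, the solution changes sign, and
it spreads over the whole line.

We recover compactness from intermittency itself. We first show that the
$L^1(\Omega)$-norm grows at a strictly smaller rate than the
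$L^2(\Omega)$-norm, by adapting the fractional moment and change of measure
arguments developed for directed polymers in \cite{CV,Lacoin}. It follows that
configurations with two distant peaks contribute little to the $p$-th moment.
This gives compactness modulo translations, a point of view taken from
\cite{MV,BC}. Irreducibility, contraction and aperiodicity are then all deduced
from the effect of a short impulse in the noise.

\smallskip

The plan is the following. Section \ref{sec:prelim} rewrites \eqref{HAM} as an
evolution of Cauchy data. Section \ref{sec:strict} compares the first two
moments, and Section \ref{sec:loc} deduces the compactness property. The
spectral gap is proved in Section \ref{sec:gap} and the main theorem in Section
\ref{sec:inter}. Appendix \ref{appendix} contains the argument about impulses.

\smallskip

The letters $c$ and $C$ stand for positive constants which may change from one
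line to the next.

\section{Preliminaries on the Cauchy problem}
\label{sec:prelim}

In this section, we introduce the spaces and the random evolution used
throughout the article.

The field $u(at,ax)$ has the law of the solution of \eqref{HAM} with
$\lambda a^{H+1/2}$ in place of $\lambda$, and $-X$ has the law of $X$.
Therefore $u(t,x)/\eta$ has the law of the solution with $\lambda=\eta=1$ at
time $t_\lambda=|\lambda|^{2/(2H+1)}t$. {\em In all the proofs we take
$\lambda=\eta=1$.}

Let $\kappa=\frac12-H\in[0,\frac14)$, fix $\sigma\in(\frac14,H)$, and write
$\langle\xi\rangle=(1+\xi^2)^{1/2}$. We regard a pair $z=(z_1,z_2)$, made of a
position and a velocity, as an element of the real Sobolev space
$$\cE_s=W^{s,2}(\bR)\times W^{s-1,2}(\bR),\qquad \cE:=\cE_{1/4}.$$
Note that $z^0:=(0,\delta_0)\in\cE$. Let $U_t$ be the group of the free wave
equation, $\tau_xz=z(\cdot-x)$ and $Jz=(0,z_1)$. A function multiplies a pair
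componentwise.

Let $\cH_0$ be the real Hilbert space with squared norm
$\int|\cF\varphi|^2d\mu$. Choose an orthonormal basis $(h_n)$ with
$\cF h_n\in C_c^\infty(\bR\setminus\{0\})$, and define Schwartz functions $v_n$
by $\int\varphi v_n=\langle\varphi,h_n\rangle_{\cH_0}$. The processes
$B_n(t)=X(1_{[0,t]}h_n)$ are independent Brownian motions, and
$X(dt,dx)=\sum_nv_n(x)dx\,dB_n(t)$. By Parseval's identity,
\begin{equation}
\label{parseval}
\sum_n|\cF(wv_n)|^2=|\cF w|^2*\mu,\qquad\mbox{and hence}\qquad
\sum_n\|v_nJz\|_{\cE_\sigma}^2\leq C\|z_1\|_{W^{\kappa,2}}^2.
\end{equation}
For the inequality we used $|\xi-\xi'|\leq\langle\xi\rangle\langle\xi'\rangle$
and $2\sigma-2+2\kappa<-1$. By the standard theory \cite[Chapters 7 and 9]{DZ},
the equation
\begin{equation}
\label{sde}
S_tz=U_tz+\sum_n\int_0^tU_{t-s}\,v_nJS_sz\,dB_n(s)
\end{equation}
is well posed in $\cE_\kappa$ and in $\cE$. Its solution is linear in $z$,
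Markov, and continuous in $t$ in every $L^r(\Omega)$, and $ES_tz=U_tz$. By
Picard iteration, supports propagate at speed at most one. Burkholder's
inequality and \eqref{parseval} show that $R_t=S_t-U_t$ is smoothing:
\begin{equation}
\label{smooth}
\|R_tz\|_{L^r(\Omega;\cE_\sigma)}\leq C_{r,t}\|z\|_{\cE_\kappa},\qquad
1\leq r<\infty.
\end{equation}

Choose $\chi\in C_c^\infty(-1,1)$ whose integer translates $\chi_k$ add up to
one. Let $\cB$ be the space of all $z\in\cE$ such that
$$\|z\|:=\sup_{x\in\bR}\sum_{k}\|\chi_k\tau_xz\|_{\cE}<\infty.$$
This norm is translation invariant and equivalent to
$\sum_k\|\chi_kz\|_\cE$. Thus $\cB$ is a separable Banach space in which smooth
compactly supported pairs are dense. We have $\|z\|_\cE\leq\|z\|$, and
$\|z\|\leq C(1+L)\|z\|_\cE$ if $z$ is supported in an interval of length $L$.
The functional $\ell(z)=\int z_2:=\sum_k\langle z_2,\chi_k\rangle$ is
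continuous on $\cB$ and invariant under $U_t$ and $\tau_x$.

\begin{lemma}
\label{lem:dual}
The variables $u(t,x)$ and $\ell(S_tz^0)$ have the same law.
\end{lemma}

\begin{proof}
Let $G(t,x)=\frac121_{\{|x|<t\}}$, which is the first component of $U_tz^0$. If
$w$ is the first component of $Sz^0$, then
$\ell(S_tz^0)=1+\int_0^t\int w\,dX$. Iterating \eqref{sde}, we see that the
$n$-th chaos kernel of this variable is
$$G(s_1,y_1)G(s_2-s_1,y_2-y_1)\cdots G(s_n-s_{n-1},y_n-y_{n-1})
1_{\{0<s_1<\ldots<s_n<t\}}.$$
The map $(s,y)\mapsto(t-s,x-y)$ preserves the law of the noise on
$[0,t]\times\bR$. Up to the order of the variables, it transforms this kernel
into that of $u(t,x)$, given in \cite[Proposition 3.2]{BJQ}.
\end{proof}

Let $\cC$ be the set of pairs supported in $[-1,1]$ with $\|z\|_\cE\leq1$.
Writing $z=\sum\chi_kz$, we see that $t\mapsto S_tz$ is continuous in
$L^r(\Omega;\cB)$ for $z\in\cB$ and $r\geq1$, and that
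\begin{equation}
\label{def-M}
M_r(t):=\sup_{\|z\|\leq1}\big(E\|S_tz\|^r\big)^{1/r}\leq
C(1+t)\sup_{z\in\cC}\|S_tz\|_{L^r(\Omega;\cE)}.
\end{equation}
The function $M_r$ is locally bounded, and submultiplicative by the Markov
property. We can therefore {\em define}
\begin{equation}
\label{def-gamma}
\gamma(r)=\lim_{t\to\infty}\frac rt\log M_r(t)=\inf_{t>0}\frac rt\log M_r(t),
\qquad r\geq1.
\end{equation}
Its relation to the moments of $u$ will be established in Section
\ref{sec:inter}. By H\"older's inequality, $\gamma$ is convex and $\gamma(r)/r$
is non-decreasing. Since $E\ell(S_tz^0)=1$, we have $\gamma\geq0$, and so
$M_r\geq1$.

\smallskip

For a bounded potential $V(s,x)$, let $S_t^Vz$ solve \eqref{sde} with the
additional term $\int_0^tU_{t-s}V(s)JS^V_sz\,ds$. Note that
$\|VJz\|_\cE\leq C\|Vz_1\|_{L^2}$. For time-independent $V$ and $V'$,
uniqueness and the stochastic Fubini theorem give
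\begin{equation}
\label{duhamel}
S_t^Vz=S_t^{V'}z+\int_0^tS^{V'}_{s,t}(V-V')JS_s^Vz\,ds,
\end{equation}
where $S^{V'}_{s,t}$, the evolution from $s$ to $t$, is independent of the
noise before time $s$.

A Schwartz function $V$ defines a functional on $\cH_0$ with squared norm
$|V|_*^2=C\int|\cF V|^2|\xi|^{-2\kappa}d\xi<\infty$, and
$|V(\cdot/L)|_*^2=L^{1+2\kappa}|V|_*^2$. Switching on such a potential during a
bounded time interval is a Cameron--Martin shift of $X$. In particular, it
changes the law of the solution into an equivalent one. If $V$ acts on $[0,t]$,
then H\"older's inequality gives, for $r>1$,
\begin{equation}
\label{CM}
E\|S_tz\|_\cE\leq\exp\Big(\frac{t|V|_*^2}{2(r-1)}\Big)
\|S_t^Vz\|_{L^r(\Omega;\cE)},
\end{equation}
and the same holds with $S_t$ and $S_t^V$ interchanged.

\smallskip

We will need to follow two solutions driven by the same noise. For
$m\in\{1,2\}$, we equip $\cB^m$ and $\cE_s^m$ with the sum of the norms, and let
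all the operators above act diagonally. The number $M_r(t)$ is the same for
both values of $m$. A function $f$ on $\cB^m$ is called {\em invariant} if
$f\circ\tau_x=f$ for all $x$. We set
$$\cZ=\{(a_1z^0,\ldots,a_mz^0);\ a\in\bR^m\setminus\{0\}\}.$$
The next result is proved in Appendix \ref{appendix}.

\begin{proposition}
\label{prop:kick}
Let $z\in\cB^m\setminus\{0\}$.

(a) The support of the law of $S_1z$ in $\cB^m$ contains a point $y$ with
$Jy\neq0$. It is stable under $y\mapsto y+VJy$ for every
$V\in C_c^\infty(\bR)$.

(b) Let $F\geq0$ be continuous, invariant and positively homogeneous on
$\cB^m$. If $F>0$ on $\cZ$, then $EF(S_1z)>0$.
\end{proposition}

\section{Comparison of the first two moments}
\label{sec:strict}

In this section, we prove that $\gamma(1)<\gamma(2)/2$. For this, we need
second moment bounds in the presence of an exponential weight or of a constant
potential. As in \cite{BS}, we use the Laplace transform in time.

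The kernel $c_H|\xi-\xi'|^{2\kappa}\langle\xi\rangle^{-1}\langle\xi'\rangle^{-1}$
is symmetric and non-negative, and it is square integrable because $4\kappa<1$.
Hence the norm $r_H$ of the associated operator on $L^2(\bR)$ is an eigenvalue,
with an eigenfunction $g\geq0$. The function
$\psi=\mu*(g/\langle\cdot\rangle)=r_H\langle\cdot\rangle g$ is continuous and
positive. By dominated convergence, it is bounded above and below by positive
multiples of $\langle\xi\rangle^{2\kappa}$. For
$\psi_\rho=\psi(\cdot/\rho)$, the eigenvalue equation and scaling give
\begin{equation}
\label{eigen}
\mu*\frac{\psi_\rho}{\rho^2+|\cdot|^2}=r_H\,\rho^{-2H}\psi_\rho,\qquad\rho>0.
\end{equation}
We set
$$\beta=\Big(\frac{r_H}{4}\Big)^{1/(2H+1)},\qquad
Q(b,\theta,\e)=\frac{\beta^{2H+1}\,b}{(b^2-\theta^2)(b^2+\e)^H}.$$

\begin{lemma}
\label{lem:second}
Let $b\in[\beta/2,2\beta]$, $|\theta|\leq\beta/4$ and $\e\in[0,1]$, with
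$\theta\e=0$. If $Q=Q(b,\theta,\e)<1$, then
$$E\|e^{\theta x}S_t^{-\e}z\|_\cE^2\leq\frac{C}{1-Q}\,e^{2bt}
\|e^{\theta x}z\|_\cE^2,\qquad t\geq0,$$
where $C$ depends only on $H$. Here $z\in\cE$, and $z$ has compact support if
$\theta\neq0$. Moreover, $\gamma(2)=2\beta$.
\end{lemma}

\begin{proof}
The process $e^{\theta x}S_t^{-\e}z$ solves \eqref{sde}, with $U_t$ replaced by
the group $U_t'$ whose symbol is
$$\begin{pmatrix}\cos t\omega&\omega^{-1}\sin t\omega\\
-\omega\sin t\omega&\cos t\omega\end{pmatrix},\qquad
\omega^2=(\xi+i\theta)^2+\e.$$
The norm of $U'_t$ on $\cE$ is at most
$C(1+t)e^{|\theta|t}\leq Ce^{\beta t/3}$. Let $w_t$ be the first component of
this process, and $\varphi_t=E|\cF w_t|^2$. By \eqref{parseval},
\begin{equation}
\label{renewal}
\varphi_t=|\cF Ew_t|^2+\int_0^t\Big|\frac{\sin(t-s)\omega}{\omega}\Big|^2
(\varphi_s*\mu)\,ds.
\end{equation}
Since $\theta\e=0$, the identity $2|\sin(x+iy)|^2=\cosh2y-\cos2x$ gives
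$$\int_0^\infty e^{-2bt}\Big|\frac{\sin t\omega}{\omega}\Big|^2dt=
\frac{b}{4(b^2-\theta^2)(\rho^2+\xi^2)},\qquad\rho^2=b^2+\e.$$
Let $I(T)=\int_0^Te^{-2bt}\int\psi_\rho\varphi_t\,d\xi dt$, which is finite for
$T<\infty$. By \eqref{renewal} and \eqref{eigen},
$$I(T)\leq I_0+QI(T),\qquad I(\infty)=I_0+QI(\infty),$$
where $I_0\leq C\|e^{\theta x}z\|^2_\cE$ is the contribution of the first term
of \eqref{renewal} to $I(\infty)$. If $Q<1$, we obtain
$I(\infty)\leq I_0/(1-Q)$. On the other hand, the It\^o isometry and
\eqref{parseval} give
$$E\|e^{\theta x}S_t^{-\e}z\|_\cE^2\leq
Ce^{2bt}\big(\|e^{\theta x}z\|^2_\cE+I(\infty)\big).$$
This proves the estimate. Taking $\theta=\e=0$ and $b>\beta$, we get
$\gamma(2)\leq2\beta$. Finally, $Q(\beta,0,0)=1$ and $I_0>0$ for $z=z^0$. So in
this case $I(\infty)=\infty$, which excludes $\gamma(2)<2\beta$.
\end{proof}

\begin{proposition}
\label{prop:strict}
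We have $\gamma(1)<\beta$.
\end{proposition}

\begin{proof}
In this proof, $\|\cdot\|_2$ is the norm of $L^2(\Omega;\cE)$. The function $Q$
is smooth in $(b,\theta^2,\e)$. At $(\beta,0,0)$, it equals $1$, and its
derivatives in $b$ and in $\e$ are negative. Hence there are $c_1,C_1>0$ such
that, for small $\e,\theta>0$,
$$1-Q(\beta-c_1\e,0,\e)\geq c\e,\qquad
1-Q(\beta+C_1\theta^2,\pm\theta,0)\geq c\theta^2.$$
By Lemma \ref{lem:second},
\begin{align}
\|S_s^{-\e}z\|_2&\leq C\e^{-1/2}e^{(\beta-c_1\e)s}\|z\|_\cE,\label{mass}\\
\|e^{\pm\theta x}S_sz\|_2&\leq C\theta^{-1}e^{(\beta+C_1\theta^2)s}
\|e^{\pm\theta x}z\|_\cE.\label{weight}
\end{align}

Take $\theta=\e^{1/3}$ and $z\in\cC$. Let $V=-\e V_0(\cdot/L)$, where
$V_0\in C_c^\infty(\bR)$ has values in $[0,1]$ and equals $1$ on $[-1,1]$. We
apply \eqref{duhamel} with $V'=0$, then \eqref{weight} and Gronwall's lemma.
Since $\e/\theta=\theta^2$, we obtain
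$$\|e^{\pm\theta x}S_s^Vz\|_2\leq C\theta^{-1}e^{(\beta+C_2\theta^2)s},$$
with constants independent of $L$. Given $t\geq1$, choose
$L=(C_2+1)\theta t$. As $V+\e$ vanishes on $[-L,L]$, we have for $s\leq t$,
$$\|(V+\e)JS_s^Vz\|_2\leq C\e\,\theta^{-1}e^{-\theta L}
e^{(\beta+C_2\theta^2)s}\leq Ce^{\beta s-\theta^2t}.$$
Now we apply \eqref{duhamel} with $V'=-\e$, and \eqref{mass}. For small $\e$ we
have $\theta^2\geq c_1\e$, and so
$$\|S_t^Vz\|_2\leq C\e^{-1/2}\,t\,e^{(\beta-c_1\e)t}.$$
By \eqref{def-M} and \eqref{CM} with $r=2$,
$$M_1(t)\leq C\e^{-1/2}t^2\exp\big(\beta t-\e t\,(c_1-C\e L^{1+2\kappa})\big).$$
Take $\e=(\log t)^2/t$. Then $L=C(t\log t)^{2/3}$, and $\e L^{1+2\kappa}\to0$
as $t\to\infty$ because $\kappa<\frac14$. Hence $M_1(t)<e^{\beta t}$ for large
$t$, and we conclude by \eqref{def-gamma}.
\end{proof}

We now define
$$p_0=\inf\{p>1;\ \gamma(p)>p\gamma(1)\}.$$
Since $\gamma$ is continuous at $2$, we have $1\leq p_0<2$. If $p>p_0$, the
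convex function $q\mapsto\gamma(q)-q\gamma(p)/p$ is negative at $1$ and
vanishes at $p$. Therefore,
\begin{equation}
\label{strict}
\frac{\gamma(q)}q<\frac{\gamma(p)}p\qquad\mbox{whenever $p>p_0$ and
$1\leq q<p$}.
\end{equation}

\section{Localization}
\label{sec:loc}

In this section, we show that, on the scale of its $p$-th moment, the solution
is close to a translate of a compact set. On $\cB^m$ we use the pseudo-metric
$$d(y,y')=\inf_{x\in\bR}\|y-\tau_xy'\|.$$

\begin{proposition}
\label{prop:loc}
Let $p>p_0$. There are compact sets $K_t\subset\cB^m$ containing $0$, and
numbers $\e_t$ which tend to $0$ as $t\to\infty$, such that
$$E\,d(S_tz,K_t)^p\leq\e_t^p\,e^{\gamma(p)t}\qquad\mbox{for all $t>0$ and
$\|z\|\leq1$}.$$
\end{proposition}

\begin{proof}
Let $q=\max(1,p/2)$. By \eqref{strict}, it suffices to bound the
$L^p(\Omega)$-norm of $d(S_tz,K_t)$ by $CM_q(t)$, with $C$ independent of $t$.
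We fix $t$ and set
$$a_k=\|\chi_kz\|_\cE,\qquad Y_k=\|R_t\chi_kz\|.$$
Note that $\sum a_k\leq1$.

Let $\Theta_k$ be the operator which translates the noise by $k$, acting on
square-integrable functionals of $X$. Then $E[F\,\Theta_kF']\to EF\,EF'$ as
$|k|\to\infty$. Indeed, for exponentials of Wiener integrals this follows from
the Riemann--Lebesgue lemma, and these variables span a dense subspace. Since
the $\Theta_k$ are isometries, the convergence is uniform for $F,F'$ in a
compact subset of $L^2(\Omega)$.

By Rellich's theorem, $\cC^m$ is compact in $\cE_\kappa^m$. By \eqref{smooth}
and finite propagation, $\{\|R_tw\|^q;\,w\in\cC^m\}$ is therefore compact in
$L^2(\Omega)$. Its elements have mean at most $(CM_q(t))^q$. Moreover,
$Y_k=a_k\Theta_k\|R_tw_k\|$ for some $w_k\in\cC^m$. Consequently, there is
$L=L(t)$, independent of $z$, such that
\begin{equation}
\label{decouple}
\|Y_iY_k\|_{L^q(\Omega)}\leq CM_q(t)^2a_ia_k\qquad\mbox{if }|i-k|>L.
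\end{equation}

Let $\Sigma_i=\sum_{k:|k-i|>L}Y_k$. As $\sum Y_k<\infty$ a.s., the minimum
$\Sigma_*$ of these numbers is attained at a random index $i_*$. We have
$$\Sigma_*^2\leq\sum_iY_i\Sigma_*\leq\sum_iY_i\Sigma_i=\sum_{|i-k|>L}Y_iY_k.$$
Since $p\leq2q$, \eqref{decouple} gives
$\|\Sigma_*\|_{L^p(\Omega)}\leq CM_q(t)$. Let
$y=\sum_{|k-i_*|\leq L}R_t\chi_kz$. Then
$$\|S_tz-y\|\leq\|U_tz\|+\Sigma_*\leq M_q(t)+\Sigma_*.$$

Finally, $\tau_{-i_*}y$ is supported in $[-L-t-1,L+t+1]$. Its
$\cE_\sigma^m$-norm is at most $\Xi=\sum_k\|R_t\chi_kz\|_{\cE_\sigma}$, and
$E\,\Xi^{2p}\leq C_t$ by \eqref{smooth}. Let $K_t$ be the set of elements
supported in this interval whose $\cE^m_\sigma$-norm is at most $n$. It is
compact in $\cB^m$, and $d(y,K_t)\leq C_t\,\Xi\,1_{\{\Xi>n\}}$. If $n=n(t)$ is
large enough, the $L^p(\Omega)$-norm of this variable is at most
$1\leq M_q(t)$.
\end{proof}

\section{Spectral gap}
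\label{sec:gap}

In this section, we study the action of the evolution on homogeneous functions.
We fix $p>p_0$.

Let $\zeta\in\bC$ with $\re\zeta=p$, and $j\in\{0,1\}$. We denote by
$\cL_m^{\zeta,j}$ the Banach space of invariant functions $f:\cB^m\to\bC$ which
are Lipschitz on the unit ball and satisfy
$$f(rz)=|r|^\zeta(\sgn r)^jf(z),\qquad r\in\bR\setminus\{0\}.$$
Its norm $[f]$ is the Lipschitz constant on the unit ball. We write
$\|f\|_\infty$ for the supremum of $|f|$ on that ball. Thus
$\|f\|_\infty\leq[f]$, and
\begin{equation}
\label{lip}
|f(y)-f(y')|\leq[f]\,\|y-y'\|\max(\|y\|,\|y'\|)^{p-1}.
\end{equation}
Since $\cB^m$ is separable, a bounded sequence in $\cL_m^{\zeta,j}$ has a
subsequence which converges, uniformly on compact sets, to an element of the
same space.

We consider the semigroups
$$T_tf(z)=Ef(S_tz),\qquad \nT_t=e^{-\gamma(p)t}T_t,$$
and we set
$$N(z)=\|z\|^p,\qquad a(t)=\|\nT_tN\|_\infty=e^{-\gamma(p)t}M_p(t)^p,\qquad
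A(t)=\sup_{s\leq t}a(s).$$
By \eqref{def-gamma}, $1\leq a(t)=e^{o(t)}$. The stationarity of the noise,
\eqref{lip} and H\"older's inequality show that $\nT_t$ acts on
$\cL_m^{\zeta,j}$, with
\begin{equation}
\label{bounded}
\|\nT_tf\|_\infty\leq a(t)\|f\|_\infty,\qquad[\nT_tf]\leq2^{p-1}a(t)[f].
\end{equation}
The main result of the section, Theorem \ref{thm:gap}, rests on four lemmas.

\begin{lemma}
\label{lem:eigen}
There is $\phi\in\cL_1^{p,0}$ such that $\nT_t\phi=\phi$ for all $t$, and
$0<\phi\leq N$ on $\cB\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $0<b<1$, let $\Phi_b=\sum_{n\geq0}b^n\nT_nN$ and $c_b=\|\Phi_b\|_\infty$.
Then $N\leq\Phi_b\leq c_bN$ and
$b\nT_1\Phi_b=\Phi_b-N\leq(1-1/c_b)\Phi_b$. By iteration,
$b^na(n)\leq(1-1/c_b)^nc_b$ for all $n$. Since $a(n)\geq1$, we get
$c_b\geq1/(1-b)$. Hence $f_b=\Phi_b/c_b$ satisfies $\|f_b\|_\infty=1$ and, for
each integer $n$,
$$\|\nT_nf_b-f_b\|_\infty\to0\qquad\mbox{as }b\uparrow1.$$

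The function $f_b^{1/p}$ is an invariant norm, bounded by $\|\cdot\|$. Along a
sequence $b\uparrow1$, $f_b$ converges uniformly on compact sets to a function
$f$, and $\nT_1f=f$ by dominated convergence. We have
$f_b^{1/p}(y)\leq\sup_{K_n}f_b^{1/p}+d(y,K_n)$, so that Proposition
\ref{prop:loc} gives
$$\|\nT_nf_b\|_\infty^{1/p}\leq\sup_{K_n}f_b^{1/p}+\e_n.$$
Choosing $n$ with $\e_n<1$ and passing to the limit, we see that $f\neq0$.
Let $\phi=c\int_0^1\nT_sf\,ds$, with $c>0$ so small that $\phi\leq N$. Then
$\phi\neq0$, $\nT_t\phi=\phi$ for all $t$, and $\phi^{1/p}$ is an invariant
seminorm.

The zero set of $\phi$ is a closed subspace, stable under translations. If it
contains $z$, then it contains $S_tz$ a.s., and hence also the mean $U_tz$.
Suppose that it contains $z^0$. Then, for every $\varphi\in C_c^\infty(\bR)$,
it contains
$$(0,\varphi)=\int\varphi(x)\tau_xz^0dx\qquad\mbox{and}\qquad
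(\varphi,0)=\frac{d}{dt}U_t(0,\varphi)\Big|_{t=0}.$$
This contradicts $\phi\neq0$. So $\phi(z^0)>0$, and $\phi=\nT_1\phi$ is
positive on $\cB\setminus\{0\}$ by Proposition \ref{prop:kick}.(b).
\end{proof}

When $m=2$, we write $\phi(z,z')=\phi(z)+\phi(z')$. This function has the same
properties on $\cB^2$.

\begin{lemma}
\label{lem:doeblin}
We have $A_\infty:=\sup_ta(t)<\infty$. Moreover, there is $C_0$ such that,
pointwise on $\cB^m$,
\begin{equation}
\label{upper}
\limsup_{t\to\infty}\nT_tN\leq C_0\phi.
\end{equation}
If $F\in\cL_m^{p,0}$ is non-negative and $F>0$ on $\cZ$, then there is $c_F>0$
such that
\begin{equation}
\label{lower}
\liminf_{t\to\infty}\nT_tF\geq c_F\phi.
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1.} Let $F\in\cL_m^{p,0}$ be positive on $\cB^m\setminus\{0\}$, and
let $\delta>0$. We claim that there are $t_0>0$ and $C$ such that
\begin{equation}
\label{drift}
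\nT_tN\leq\delta A(t)N+C\,\nT_tF\qquad\mbox{for all }t\geq t_0.
\end{equation}
Otherwise, we can find $t_n\to\infty$ and unit vectors $z_n$ at which
\eqref{drift} fails with $C=n$. Let $\bS$ be the unit sphere of $\cB^m$ with
the distance $d$, points at distance zero being identified. This space is
separable. It is complete, since a rapidly Cauchy sequence becomes Cauchy in
$\cB^m$ after translating its terms one by one. With $Y_n=S_{t_n}z_n$, we
define measures $\nu_n$ on $\bS$ by
$$\int g\,d\nu_n=\frac{e^{-\gamma(p)t_n}}{A(t_n)}
E\Big[\|Y_n\|^p\,g\Big(\frac{Y_n}{\|Y_n\|}\Big)\Big].$$
Their masses lie in $[\delta,1]$, and $\int Fd\nu_n\leq1/n$.

We show that $(\nu_n)$ is tight. Let $0<\alpha<\frac12$, and choose $t$ with
$\e_t\leq\alpha^2$. For $t_n\geq t$, let $\rho_n=\|S_{t_n-t}z_n\|$. By the
Markov property and Proposition \ref{prop:loc},
$$E\,d(Y_n,\rho_nK_t)^p\leq\alpha^{2p}e^{\gamma(p)t}E\rho_n^p,\qquad
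E\rho_n^p\leq A(t_n)e^{\gamma(p)(t_n-t)}.$$
Hence each of the events $\{d(Y_n,\rho_nK_t)\geq\alpha\|Y_n\|\}$ and
$\{\|Y_n\|\leq\alpha\rho_n\}$ contributes at most $\alpha^p$ to the mass of
$\nu_n$. Outside these events, $Y_n/\|Y_n\|$ is within distance $2\alpha$ of
the compact set
$$\{y/\|y\|;\ y\in K_t,\ \|y\|\geq\alpha/2\}.$$
So, for every $\alpha$, all the $\nu_n$ with $n$ large put mass at most
$2\alpha^p$ outside the closed $2\alpha$-neighbourhood of one compact set. In a
complete separable metric space, this implies tightness
\cite[Theorem 3.2.2]{EK}. A weak limit point $\nu$ of $(\nu_n)$ is non-zero and
satisfies $\int Fd\nu=0$. This is impossible, since $F>0$ on $\bS$.

{\em Step 2.} We take $F=\phi$ and $\delta=\frac12$ in \eqref{drift}. This
gives $a(t)\leq\frac12A(t)+C$ for $t\geq t_0$, so that $A_\infty<\infty$. With
$\delta=1/(2A_\infty)$, we get $\nT_{t_0}N\leq\frac12N+C\phi$ for a new $t_0$.
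Thus $\nT_{nt_0+s}N\leq2^{-n}A_\infty N+2C\phi$ for all $s\geq0$, which proves
\eqref{upper}.

Finally, let $F$ be as in the statement. By Proposition \ref{prop:kick}.(b), we
can apply \eqref{drift} to $\nT_1F$. We obtain
$\phi\leq\nT_{t_0}N\leq\delta A_\infty N+C\nT_{t_0+1}F$. We apply $\nT_s$ and
let $s\to\infty$. By \eqref{upper}, the choice $\delta=1/(2A_\infty C_0)$ gives
\eqref{lower}.
\end{proof}

\begin{lemma}
\label{lem:compact}
If $(f_n)$ is bounded in $\cL_m^{\zeta,j}$ and $t_n\to\infty$, then a
subsequence of $(\nT_{t_n}f_n)$ converges for $\|\cdot\|_\infty$ to an element
of $\cL_m^{\zeta,j}$.
\end{lemma}

\begin{proof}
Since $0\in K_t$, \eqref{lip} gives
$|f(y)|\leq\sup_{K_t}|f|+[f]\,d(y,K_t)(2\|y\|)^{p-1}$. By Proposition
\ref{prop:loc}, H\"older's inequality and the bound $A_\infty<\infty$,
$$\|\nT_tf\|_\infty\leq\sup_{K_t}|f|+C\e_t[f].$$
By \eqref{bounded} and a diagonal argument, we may assume that, for each
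integer $k$, $\nT_{t_n-k}f_n$ converges uniformly on compact sets to some
$g_k$, with $[g_k]\leq C$. Then
$\limsup_n\|\nT_{t_n}f_n-\nT_kg_k\|_\infty\leq C\e_k$. Hence $(\nT_{t_n}f_n)$
is Cauchy for $\|\cdot\|_\infty$. It is also bounded in $\cL_m^{\zeta,j}$.
\end{proof}

The following element of $\cL_2^{p,0}$ measures how far two pairs are from
being proportional:
$$\Delta(y,y')=\min_{\vartheta\in\bR}\|y\cos\vartheta+y'\sin\vartheta\|^p.$$

\begin{lemma}
\label{lem:conv}
The following limits hold for $\|\cdot\|_\infty$, as $t\to\infty$.

(a) If $f\in\cL_1^{p,0}$, then $\nT_tf\to\nu(f)\phi$. Here $\nu$ is a linear
functional with $|\nu(f)|\leq C_0\|f\|_\infty$, and $\nu(f)>0$ if $f\geq0$ and
$f(z^0)>0$.

(b) If $f\in\cL_1^{\zeta,j}$ and $(\zeta,j)\neq(p,0)$, then $\nT_tf\to0$.

(c) $\nT_t\Delta\to0$.
\end{lemma}

\begin{proof}
For $f\in\cL_m^{\zeta,j}$, let $L(f)$ be the set of limit points of $\nT_tf$
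for $\|\cdot\|_\infty$ as $t\to\infty$, and let
$$b(f)=\sup_{z\neq0}\ \limsup_{t\to\infty}\frac{|\nT_tf(z)|}{\phi(z)}.$$
By \eqref{upper}, $b(f)\leq C_0\|f\|_\infty$. By Lemma \ref{lem:compact},
$L(f)$ is not empty, and $\nT_tf\to0$ if $b(f)=0$. Every $g\in L(f)$ satisfies
$|g|\leq b(f)\phi$. We claim that
\begin{equation}
\label{max}
\mbox{for every $g\in L(f)$, the equality $|g|=b(f)\phi$ holds at some point of
$\cZ$.}
\end{equation}
If not, \eqref{lower} applies to $F=b(f)\phi-|g|$, and gives
$\limsup_t|\nT_tg|\leq(b(f)-c_F)\phi$. But
$\|\nT_{t+s}f-\nT_tg\|_\infty\leq A_\infty\|\nT_sf-g\|_\infty$, and the
right-hand side is arbitrarily small for suitable $s$. So $b(f)\leq b(f)-c_F$,
which is absurd.

(a) Suppose that $f\geq0$. By \eqref{max}, every $g\in L(f)$ equals $b(f)\phi$
on $\cZ$. So the elements of $L(f-b(f)\phi)$ vanish on $\cZ$. Applying
\eqref{max} to $f-b(f)\phi$, we obtain $b(f-b(f)\phi)=0$, that is,
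$\nT_tf\to b(f)\phi$. The non-negative functions span $\cL_1^{p,0}$, since this
space contains $N$. The last assertion follows from \eqref{lower}.

(b) Suppose that $b=b(f)>0$, and let $g\in L(f)$. Then $\nT_1g\in L(f)$, so
that $|\nT_1g(z^0)|=b\phi(z^0)=b\,\nT_1\phi(z^0)$ by \eqref{max}. Since
$|g|\leq b\phi$, there is a constant $\omega$ of modulus one such that
$g=\omega b\phi$ on the support of the law of $S_1z^0$. By Proposition
\ref{prop:kick}.(a), this support contains a line $\{y+rw;\,r\in\bR\}$, with
$w=VJy\neq0$. By homogeneity,
$$|r|^{\zeta-p}(\sgn r)^j\,g(w+y/r)=\omega b\,\phi(w+y/r),\qquad r\neq0.$$
As $\phi(w)>0$, the factor $|r|^{\zeta-p}(\sgn r)^j$ has a limit when
$|r|\to\infty$. This forces $(\zeta,j)=(p,0)$.

(c) By linearity of $S_t$, the function $\nT_t\Delta$ vanishes on $\cZ$. Hence
$b(\Delta)=0$ by \eqref{max}.
\end{proof}

We can now prove convergence in operator norm. On $\cL_1^{\zeta,j}$, we set
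$\Pi f=\nu(f)\phi$ if $(\zeta,j)=(p,0)$, and $\Pi=0$ otherwise.

\begin{theorem}
\label{thm:gap}
Let $\re\zeta=p>p_0$ and $j\in\{0,1\}$. There are $C,c>0$ such that
$$[\nT_tf-\Pi f]\leq Ce^{-ct}[f]\qquad\mbox{for all $t\geq0$ and
$f\in\cL_1^{\zeta,j}$}.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:conv}, $\Pi$ is a projection, it is continuous for
$\|\cdot\|_\infty$, and $\Pi\nT_t=\nT_t\Pi=\Pi$. By the semigroup property, it
is enough to show that the norm of $\nT_t$ on the kernel of $\Pi$ tends to
zero.

{\em Step 1.} We show that
\begin{equation}
\label{unif}
\sup\{\|\nT_tf\|_\infty;\ [f]\leq1,\ \Pi f=0\}\to0.
\end{equation}
Let $f_n$ be such functions, and let $t_n\to\infty$. By Lemma
\ref{lem:compact}, along a subsequence $\nT_{t_n/2}f_n\to g$, and $\Pi g=0$.
Then $\|\nT_{t_n}f_n\|_\infty\leq\|\nT_{t_n/2}g\|_\infty+o(1)\to0$.

{\em Step 2.} Let $y,y'\in\cB$ with $y\neq0$, and let $r\in\bR$ minimize
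$\|y'-ry\|$. Then $|r|\,\|y\|\leq2\|y'\|$. Writing
$y+hy'=(1+hr)y+h(y'-ry)$ and using homogeneity and \eqref{lip}, we get
\begin{align*}
\limsup_{h\to0}\frac{|f(y+hy')-f(y)|}{|h|}&\leq
2|\zeta|\,\|f\|_\infty\|y\|^{p-1}\|y'\|\\
&\quad+[f]\,\|y\|^{p-1}\dist(y',\bR y).
\end{align*}
This also holds for $y=0$, since $p>1$. Next, for each $\alpha>0$ there is
$C_\alpha$ such that
$$\|y\|^{p-1}\dist(y',\bR y)\leq\alpha N(y,y')+C_\alpha\Delta(y,y').$$
To see this, normalize $N(y,y')=1$, so that the left-hand side is at most $1$.
Suppose that $\Delta\to0$ along a sequence. Along a subsequence, either the
minimizing angles satisfy $\sin\vartheta\to0$, and then $y\to0$, or
$|\sin\vartheta|$ is bounded below, and then $\dist(y',\bR y)\to0$. In both
cases the left-hand side tends to zero, as required.

Let $z\neq z'$ be in the unit ball, and $w=(z'-z)/\|z'-z\|$. We apply the two
inequalities to $y=S_t(z+sw)$ and $y'=S_tw$, integrate over
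$0\leq s\leq\|z'-z\|$, and take expectations. We obtain
$$[\nT_tf]\leq C\|f\|_\infty+
2^p\big(\alpha A_\infty+C_\alpha\|\nT_t\Delta\|_\infty\big)[f].$$
By Lemma \ref{lem:conv}.(c), $[\nT_tf]\leq C\|f\|_\infty+o(1)[f]$, uniformly in
$f$. Replacing $f$ by $\nT_tf$ and using \eqref{bounded} and \eqref{unif}, we
conclude the proof.
\end{proof}

\section{Intermittency}
\label{sec:inter}

In this section, we prove the main result. Recall that
$t_\lambda=|\lambda|^{2/(2H+1)}t$, and that the function $\gamma$ and the
number $p_0\in[1,2)$ depend only on $H$.

\begin{theorem}
\label{thm:main}
Let $H\in(\frac14,\frac12]$ and let $u$ be the solution of \eqref{HAM}. There
is a real-analytic function $\Lambda:(p_0,\infty)\to(0,\infty)$, depending only
on $H$, for which the following statements hold.

(a) For every $p>p_0$, there is $c>0$ such that, as $t\to\infty$,
$$E|u(t,x)|^p=|\eta|^p\Lambda(p)\,e^{\gamma(p)t_\lambda}
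\big(1+O(e^{-ct_\lambda})\big).$$
The positive part and the negative part of $u(t,x)$ satisfy the same formula,
with $\Lambda(p)/2$ in place of $\Lambda(p)$. In particular,
$\underline\gamma(p)=\overline\gamma(p)=|\lambda|^{2/(2H+1)}\gamma(p)$.

(b) On $(p_0,\infty)$, the function $\gamma$ is positive and real-analytic,
$\gamma''>0$, and $\gamma(p)/p$ increases strictly to infinity.

(c) For every $p>p_0$ and either sign, as $t\to\infty$,
$$P\big(\pm u(t,x)>|\eta|\,e^{\gamma'(p)t_\lambda}\big)\sim
\frac{\Lambda(p)}{2p\sqrt{2\pi\gamma''(p)\,t_\lambda}}\,
e^{-(p\gamma'(p)-\gamma(p))t_\lambda}.$$
The levels $\gamma'(p)$ cover the half-line $[\gamma'(2),\infty)$.
\end{theorem}

\begin{proof}
We take $\lambda=\eta=1$ and fix $p>p_0$. The function
$f_{\zeta,j}=|\ell|^\zeta(\sgn\ell)^j$ belongs to $\cL_1^{\zeta,j}$, and by
Lemma \ref{lem:dual},
$$m_j(\zeta,t):=E\big[|u(t,x)|^\zeta(\sgn u(t,x))^j\big]=T_tf_{\zeta,j}(z^0).$$

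{\em Step 1. Complex moments.} Restriction to the unit sphere identifies
$\cL_1^{\zeta,j}$ with the space of bounded, Lipschitz, invariant functions of
parity $j$ on the sphere. This space does not depend on $\zeta$, and the norms
are equivalent, locally uniformly in $\zeta$. On it, $T_t$ becomes
$$T_t^\zeta f(z)=E\big[\|S_tz\|^\zeta f(S_tz/\|S_tz\|)\big].$$
These operators are locally bounded in $(\zeta,t)$, and $T_t^\zeta f(z)$ is
holomorphic in $\zeta$. Cauchy's estimates, applied to the values and to the
difference quotients in $z$, show that $\zeta\mapsto T_t^\zeta$ is holomorphic
in operator norm. In the same way, $\zeta\mapsto f_{\zeta,j}$ is holomorphic.

Let $j=0$. By Theorem \ref{thm:gap}, $e^{\gamma(p)}$ is a simple eigenvalue of
$T_1^p$, and the rest of the spectrum lies in a smaller disc. We apply analytic
perturbation theory for a simple isolated eigenvalue
\cite[Section VII.1.3]{Kato}. For $\zeta$ in a disc $D$ centered at $p$, this
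eigenvalue and its projection $\Pi_\zeta$ continue holomorphically, and
$$\|T_t^\zeta(I-\Pi_\zeta)\|\leq Ce^{(\gamma(p)-2c)t},$$
first for integer $t$ and then for all $t$. For real $\zeta\in D$, Theorem
\ref{thm:gap} shows that the eigenvalue is $e^{\gamma(\zeta)}$. So $\gamma$
extends holomorphically to $D$. The identity
$T^\zeta_t\Pi_\zeta=e^{\gamma(\zeta)t}\Pi_\zeta$ holds for real $\zeta$, and
hence on $D$. Let $\Lambda(\zeta)=\Pi_\zeta f_{\zeta,0}(z^0)$. Since
$\ell(z^0)=1$, Lemma \ref{lem:conv}.(a) gives
$\Lambda(p)=\nu(|\ell|^p)\phi(z^0)>0$. After shrinking $D$, we obtain
\begin{equation}
\label{complex}
m_0(\zeta,t)=\Lambda(\zeta)e^{\gamma(\zeta)t}\big(1+O(e^{-ct})\big),\qquad
\mbox{uniformly for }\zeta\in D.
\end{equation}

If $\theta\in\bR$ and $(\theta,j)\neq(0,0)$, Theorem \ref{thm:gap} gives a time
$t$ at which $T_t^{p+i\theta}$ has norm less than $\frac12e^{\gamma(p)t}$. This
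remains true for nearby $\theta$. Hence
\begin{equation}
\label{aperiodic}
|m_j(p+i\theta,t)|\leq Ce^{(\gamma(p)-c)t},
\end{equation}
uniformly for $(\theta,j)$ in any compact set which does not contain $(0,0)$.
Part (a) follows from \eqref{complex} and from \eqref{aperiodic} with
$(\theta,j)=(0,1)$.

{\em Step 2. Proof of (b).} Positivity and strict monotonicity follow from
\eqref{strict}, and $\gamma''\geq0$ by convexity. Let $\bQ_t$ be the
probability measure with density $|u(t,x)|^p/m_0(p,t)$. By \eqref{complex} and
Cauchy's estimates, the variance of $\log|u(t,x)|$ under $\bQ_t$ is
$$\partial_\zeta^2\log m_0(\zeta,t)\big|_{\zeta=p}=t\gamma''(p)+O(1).$$
If $\gamma''(p)=0$, this variance is bounded. The characteristic function
$m_0(p+i\theta,t)/m_0(p,t)$ then has modulus at least $1-C\theta^2$ for all
large $t$. For small $\theta\neq0$, this contradicts \eqref{aperiodic}.

To see that $\gamma(p)/p\to\infty$, we test against a deterministic potential,
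as in \cite{BCC,BCW,WXZ}. For $b>0$, let $\varphi(x)=1/\cosh(bx)$,
$V=2b^2\varphi^2$ and $z=(\varphi,b\varphi)$. Since
$\varphi''+V\varphi=b^2\varphi$, we have $ES_t^Vz=e^{bt}z$. Moreover,
$|V|_*^2=Cb^{2H+2}$. By \eqref{CM} with $S_t$ and $S_t^V$ interchanged,
$$\frac{\gamma(p)}p\geq b-\frac{Cb^{2H+2}}{p-1}.$$
Optimizing in $b$, we get $\gamma(p)/p\geq c(p-1)^{1/(2H+1)}$. By convexity,
$\gamma'(p)\to\infty$ as well, which proves the last assertion of (c).

{\em Step 3. Proof of (c).} Fix a sign, and let
$$\pi_t(dy)=\bQ_t\big(\pm u(t,x)>0,\ \log|u(t,x)|-\gamma'(p)t\in dy\big).$$
Then
\begin{equation}
\label{untilt}
P\big(\pm u(t,x)>e^{\gamma'(p)t}\big)=m_0(p,t)\,e^{-p\gamma'(p)t}
\int_{(0,\infty)}e^{-py}\pi_t(dy),
\end{equation}
and
$$\Psi_t(\theta):=\int e^{i\theta y}\pi_t(dy)=e^{-i\theta\gamma'(p)t}\,
\frac{m_0(p+i\theta,t)\pm m_1(p+i\theta,t)}{2m_0(p,t)}.$$
By \eqref{complex}, \eqref{aperiodic} and Taylor's formula,
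$\Psi_t(\theta/\sqrt t)\to\frac12e^{-\gamma''(p)\theta^2/2}$, and
$|\Psi_t(\theta)|\leq Ce^{-c\theta^2t}$ on each bounded set of $\theta$. Let
$h$ be continuous and integrable, with $\cF h$ compactly supported. By Fourier
inversion and dominated convergence,
\begin{equation}
\label{local}
\sqrt t\int h\,d\pi_t\to\frac{1}{2\sqrt{2\pi\gamma''(p)}}\int h(y)dy,
\end{equation}
and the left-hand side is bounded uniformly over the translates of $h$. Fix a
strictly positive function $h_0$ of this type. Applying \eqref{local} to
$e^{isy}h_0(y)$ for $s\in\bR$, and using L\'evy's continuity theorem, we see
that $\sqrt t\,\pi_t$ converges vaguely to the indicated multiple of Lebesgue
measure. The translates of $h_0$ give
$\sqrt t\,\sup_y\pi_t([y,y+1])\leq C$. Hence \eqref{local} extends to
$h(y)=e^{-py}1_{\{y>0\}}$. Inserting this and \eqref{complex} into
\eqref{untilt}, we obtain (c).
\end{proof}

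\begin{remark}
\label{rmk:range}
{\rm The restriction $p>p_0$ comes from \eqref{strict}. We expect Theorem
\ref{thm:main} to hold for every $p>0$, but we have not proved this. Our proof
of Proposition \ref{prop:strict} uses the response of the second moment to a
weight and to a constant potential, and we have no substitute for Lemma
\ref{lem:second} at lower orders. We also do not obtain a formula for
$\gamma(p)$, other than $\gamma(2)=2(r_H/4)^{1/(2H+1)}$, which is another
expression for the constant found in \cite{BS}.}
\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:kick}}
\label{appendix}

(a) For the first assertion, we may assume that $m=1$. Let $w_t$ be the first
component of $S_tz$, and suppose that $w_1=0$ a.s. By \eqref{renewal} with
$\theta=\e=0$, we have $w_s=0$ a.s. for almost every $s\leq1$. Taking
expectations, we see that the free wave with data $z$ vanishes on $[0,1]$.
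Hence $z=0$, a contradiction.

For the second assertion, let $V_\e(s,x)=\e^{-1}1_{[1-\e,1]}(s)V(x)$,
$Z_s=S_s^{V_\e}z$ and $D_s=Z_s-S_sz$. Since
$\int_0^1\sup_x|V_\e(s,x)|ds$ does not depend on $\e$, Gronwall's lemma shows
that $Z_s$ is bounded in $L^2(\Omega;\cE^m)$, uniformly in $s\leq1$ and $\e$.
We have $D_s=0$ for $s\leq1-\e$. So the stochastic integral in the equation for
$D_s$ is $O(\sqrt\e)$ in $L^2(\Omega;\cE^m)$. Moreover, $VJ$ maps $\cE$
continuously into $\cE_{5/4}$, and
$\|(U_r-I)y\|_\cE\leq Cr\|y\|_{\cE_{5/4}}$ for $0\leq r\leq1$. Therefore,
$$D_s=\frac1\e\int_{1-\e}^sVJZ_r\,dr+O(\sqrt\e),\qquad1-\e\leq s\leq1.$$
Since $JVJ=0$, it follows that $JD_s=O(\sqrt\e)$. So we may replace $Z_r$ by
$S_rz$ in the integral, and $D_1\to VJS_1z$ in $L^2(\Omega;\cE^m)$ as $\e\to0$.
By finite propagation, $D_1$ is supported within distance one of the support of
$V$. Thus the convergence also holds in $L^2(\Omega;\cB^m)$.

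The laws of $Z_1$ and $S_1z$ are equivalent, so they have the same support,
which is a closed set. Hence $(I+VJ)S_1z$ belongs to this set a.s. The
assertion follows from the continuity of $I+VJ$ on $\cB^m$.

\smallskip

(b) Suppose that $EF(S_1z)=0$. Then $F$ vanishes on the support of the law of
$S_1z$. Take $y$ in this support with $Jy\neq0$. By (a), $F(y+rVJy)=0$ for all
$r>0$. Using homogeneity and letting $r\to\infty$, we get $F(VJy)=0$ for every
$V\in C_c^\infty(\bR)$.

Let $w\in L^2(\bR;\bR^m)$ be the vector of the first components of $y$, and let
$x$ be a Lebesgue point of $w$ with $a=w(x)\neq0$. Choose smooth $V_k$ of
integral one, supported in $[x-1/k,x+1/k]$, with $0\leq V_k\leq Ck$. Then
$V_k(w-a)\to0$ in $L^1$, which embeds continuously into $W^{-3/4,2}$, and
$V_k\to\delta_x$ in $W^{-3/4,2}$. Hence $V_kJy$ converges in $\cB^m$ to
$\tau_x(a_1z^0,\ldots,a_mz^0)$. By continuity and invariance, $F$ vanishes at a
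point of $\cZ$, which contradicts the hypothesis. \qed

\end{document}
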